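\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\TTT}{\mathcal{T}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\begin{document}

\title{A short proof of posterior contraction for Bayesian phylogenetic tree reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kirichenko, Kelly, and Koskela on posterior contraction for phylogenetic trees.
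It rests on one observation: after multiplication by an exponential in the total length of the tree, the likelihood is increasing in every branch length.
This replaces both the derivative estimates and the general testing theory behind the original argument.
The same observation improves the two applications of the theorem, to the Kingman coalescent prior and to independent exponential branch lengths.
With $n$ leaves and $k$ sites we obtain the Hellinger rate $\sqrt{n \log k / k}$ whenever it tends to zero, whereas the earlier results required $n = O(\sqrt{\log k})$.
\end{abstract}

\section{Introduction}

Bayesian phylogenetics infers the ancestry of $n$ sequences of length $k$ by combining a prior on trees with a Markov model of mutation along their branches.
A basic question is whether, and how quickly, the posterior concentrates near the truth as $k$ grows.

\citet{steel} proved consistency for the tree topology.
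\citet{dinh} obtained rates for a penalized likelihood estimator of both topology and branch lengths, assuming known bounds on the lengths.
\citet{kkk}, henceforth KKK, gave conditions under which the joint posterior contracts at a specified rate, with unbounded branch lengths and with $n$ allowed to grow.
Their proof, the only one we know of, has two layers.
The first bounds the derivatives of the log-likelihood, by a quantity which diverges as external branches shrink, and deduces estimates of the Kullback--Leibler divergence, its variance, and the metric entropy.
The second is the general contraction theorem of \citet{ggv}, in the form of \citet[Theorem 8.9]{gvdv}, which rests on the Le Cam--Birg\'e construction of tests between Hellinger balls.

We replace both layers by a direct argument.
If $\gamma$ is the largest rate of leaving an allele, then lengthening the branches by a total of $\delta$ multiplies the probability of each site pattern by at least $e^{-\gamma\delta}$.
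Hence all likelihoods in a small box of branch lengths lie below a multiple of the likelihood at its top corner, however short the branches are, and Markov's inequality disposes of one box at a time.
The proof constructs no tests, never differentiates the likelihood, needs no variance bound, and quotes no statistical theorem.
It keeps the conditions and constants of KKK.
We state explicitly one normalization of the parameters which their proof uses tacitly, and show that their theorem is false without it (Remark \ref{rmk:norm}).

The general tools are classical.
Bounding the square root of a likelihood ratio by an upper bracket is the method of \citet{bsw}; see also \citet{wongshen}.
Jensen's inequality is the usual way to bound the marginal likelihood from below \citep[Lemma 8.1]{ggv}, and \citet{jiang} gives other short formulations of the general theory.
The shift of the rate matrix behind our monotonicity is uniformization \citep{jensen}.
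Total variation bounds like Lemma \ref{lem:model}(ii) are familiar from the learning of Markov trees \citep{cgg}, and the use of external branches in Lemma \ref{lem:model}(iii) follows \citet{dinh} and KKK.
Our contribution is to use monotonicity to produce the brackets, and to meet the prior mass condition of KKK without their derivative estimates.

Section \ref{sec:prelim} sets out the model and two lemmas, and Section \ref{sec:main} states the theorem.
Section \ref{sec:examples} treats two standard priors, and Section \ref{sec:discussion} is a discussion.
All proofs are in Sections \ref{sec:proofs} and \ref{sec:technical}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Posterior contraction}

Let $(P_\theta)_{\theta \in \Theta}$ be strictly positive probability mass functions on a finite set, let $\Pi$ be a prior on $\Theta$, and let $\bfa_1, \ldots, \bfa_k$ be independent draws from $P_0 := P_{\theta_0}$.
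All of these objects may depend on $k$.
Probabilities and expectations refer to the data.
The posterior is
\[
\Pi(A \mid \bfa_1, \ldots, \bfa_k) = \frac{\int_A R_\theta \, \Pi(\rmd\theta)}{\int_\Theta R_\theta \, \Pi(\rmd\theta)},
\qquad
R_\theta := \prod_{i=1}^k \frac{P_\theta(\bfa_i)}{P_0(\bfa_i)},
\]
and $\bbE R_\theta = 1$.
Write $d_H(P, P') := 2^{-1/2} \| \sqrt{P} - \sqrt{P'} \|_2$ for the Hellinger distance and $\KL(P, P') := \sum P \log (P / P')$.
The posterior \emph{contracts at rate} $\eps_k$ if, for every sequence $M_k \to \infty$,
\begin{equation}\label{eq:contract}
\Pi( d_H(P_\theta, P_0) > M_k \eps_k \mid \bfa_1, \ldots, \bfa_k ) \to 0 \quad \text{in probability}.
\end{equation}
Call a subset of $\Theta$ \emph{$\delta$-dominated} if there is a probability mass function $q$ such that $P_\theta \leq e^{\delta} q$ pointwise for every $\theta$ in the subset.

\begin{lem}\label{lem:bayes}
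Let $0 < \zeta_k \leq \eps_k \to 0$, $k \zeta_k^2 \to \infty$, and $C > 0$.
Suppose there are measurable sets $S_k \subseteq \Theta$ such that
\begin{enumerate}[(a)]
\item $S_k$ is covered by $\exp(O(k \eps_k^2))$ sets, each of which is $\eps_k^2$-dominated;
\item $\Pi(S_k^c) \leq \exp(-(C+2) k \zeta_k^2)$ for large $k$;
\item $\int R_\theta \, \Pi(\rmd\theta) \geq \exp(-(C+1) k \zeta_k^2)$ with probability tending to one.
\end{enumerate}
Then the posterior contracts at rate $\eps_k$.
\end{lem}

\subsection{The space of trees}

We work in the setting of KKK.
For $n \geq 2$, let $\TTT_n$ be a finite set of topologies with $n$ leaves and at most $2n-2$ branches.
The branch lengths of $T \in \TTT_n$ form a positive vector $\psi_T(\bfx)$, where $\bfx \in (0, \infty)^{m(T)}$.
The maps $\psi_T$ are injective and differentiable, and all their partial derivatives are bounded in absolute value by a constant $D_n$, which KKK denote by $\| \partial \psi^{(n)} \|_\infty$.
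A continuous injection cannot lower dimension, so $m_n^* := \max_T m(T) \leq 2n-2$.
The parameter is $\theta = (T, \bfx)$, and it is normalized so that no coordinate exceeds the longest branch:
\begin{equation}\label{eq:norm}
\max_i x_i \leq \max_e \psi_T(\bfx)_e .
\end{equation}
This holds when the coordinates are the branch lengths themselves, or the holding times between mergers.
A branch is external if it ends in a leaf.
For $f, g > 0$, let $L_f(T)$ be the set of $\bfx$ for which every external branch is longer than $f$, and $U_g(T)$ the set for which every branch is shorter than $g$.

\subsection{The mutation model}

Fix a set of alleles $H$ with $2 \leq |H| < \infty$, a strictly positive distribution $r$ on $H$, and an irreducible rate matrix $\bfQ$.
On a topology $T$ with root $u_0$ and branch lengths $\ell$, the pattern $\bfa \in H^n$ has probability
\begin{equation}\label{eq:lik}
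P_{T, \ell}(\bfa) := \sum r(a_{u_0}) \prod_{e = (u,v) \in T} \exp(\ell_e \bfQ)_{a_u a_v},
\end{equation}
where the sum is over the alleles at internal nodes.
For unrooted trees $\bfQ$ is taken to be $r$-reversible, and the root is placed at an internal node if there is one.
For $\theta = (T, \bfx)$ we put $P_\theta := P_{T, \psi_T(\bfx)}$, and the $k$ sites are independent.

Let $\gamma := \max_{\alpha, \beta} |Q_{\alpha\beta}|$, let $\eta$ be the smallest positive entry of $\bfQ$, and let $w \geq 1$ be the smallest power of the matrix $(|Q_{\alpha\beta}|)$ which has only positive entries.

\begin{lem}\label{lem:model}
Let $\ell$ and $\ell'$ be vectors of branch lengths for the same topology $T$.
\begin{enumerate}[(i)]
\item If $\ell \leq \ell'$ coordinatewise, then $P_{T,\ell} \leq e^{\gamma \| \ell' - \ell \|_1} P_{T,\ell'}$ pointwise.
\item In general, $\| P_{T,\ell} - P_{T,\ell'} \|_1 \leq 2 \gamma \| \ell - \ell' \|_1$.
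\item If $0 < f \leq 1/\eta$ and $\ell_e \geq f$ for every external branch $e$, then $P_{T,\ell} \geq c^n (\eta f)^{nw}$ pointwise, where $c := e^{-\gamma/\eta} / w!$.
\end{enumerate}
\end{lem}

\section{The contraction theorem}\label{sec:main}

Let $n = n_k$, and let $\theta_0 = (T_0, \bfx_0)$ be the true tree.
Following KKK, let $\tilde f_n$ be the smaller of $1/(2\eta)$ and half the length of its shortest external branch, and set
\[
B_n := \frac{4 \gamma \, w! \, D_n (n-1) |H|^{n-1}}{\min_\alpha r(\alpha) \; \big( \inf_{\alpha, \, t \geq 0} \exp(t \bfQ)_{\alpha\alpha} \big)^{n-2} \; \eta^{nw}} .
\]

\begin{thm}[KKK, Theorem 2]\label{thm:main}
Let $0 < \zeta_k \leq \eps_k \to 0$, $k \zeta_k^2 \to \infty$, $f_k \to 0$, $g_k \to \infty$, and $C > 0$.
Suppose that, for large $k$,
\begin{align}
|\TTT_n| \Big( \frac{4 B_n g_k}{\eps_k^2 f_k^{nw}} \Big)^{m_n^*} &\leq \exp(k \eps_k^2), \label{eq:entropy} \\
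\Pi\big\{ (T, \bfx) : \bfx \notin L_{f_k}(T) \cap U_{g_k}(T) \big\} &\leq \exp(-(C+4) k \zeta_k^2), \label{eq:remaining} \\
\Pi\big\{ (T_0, \bfx) : \bfx \in L_{\tilde f_n}(T_0), \ \| \bfx - \bfx_0 \|_2 \leq B_n^{-1} \tilde f_n^{nw} \zeta_k^2 \big\} &\geq \exp(-C k \zeta_k^2). \label{eq:prior}
\end{align}
Then the posterior contracts at rate $\eps_k$.
\end{thm}

\begin{rmk}
The conclusion \eqref{eq:contract} is what KKK mean by convergence to $(T_0, \bfx_0)$ at rate $\eps_k$; see their Sections 2.1 and 5.
Their displayed definition of $d_H$ has no square root, and since $d_H^2 \leq d_H$ our statement covers that reading too.
They also assume that the model is identifiable, and that the true trees are nested when $n_k \to \infty$.
We need neither assumption.
\end{rmk}

\begin{rmk}\label{rmk:norm}
KKK do not state \eqref{eq:norm}, but their proof relies on it when it bounds the covering number of the sieve by that of $[0, g_k]^{m_n^*}$.
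It holds in all their examples.
In Section \ref{sec:norm} we show that it is not needed when $n_k$ is bounded, and that without it the theorem is false for unbounded $n_k$, even for identifiable models and nested trees.
\end{rmk}

\section{Examples}\label{sec:examples}

KKK apply their theorem to two priors.
In both, the topology is uniform on $\TTT_n$, and the coordinates $x_i \sim \operatorname{Exp}(\lambda_i)$ are independent of it and of each other.
For the \emph{Kingman coalescent prior}, $\TTT_n$ consists of the ranked, rooted binary topologies, $x_1, \ldots, x_{n-1}$ are the holding times between mergers, and $\lambda_i = \binom{i+1}{2}$.
Each branch length is the sum of the holding times which the branch spans.
For the \emph{uniform prior}, $\TTT_n$ consists of the unrooted binary topologies, $x_1, \ldots, x_{2n-3}$ are the branch lengths, and $\lambda_i = \lambda$ is fixed.

For these priors it is easier to use the two lemmas directly than to check \eqref{eq:entropy}--\eqref{eq:prior}.

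\begin{cor}\label{cor:examples}
Take either prior and any sequence of true trees, and put $\Lambda := \sum_i \lambda_i x_{0,i}$.
If $\eps_k^2 := (n \log k + \Lambda) / k \to 0$, then the posterior contracts at rate $\eps_k$.
\end{cor}

In KKK the true coordinates are an initial segment of those of an infinite tree.
If that tree is drawn from the prior, then the $\lambda_i x_{0,i}$ are independent standard exponentials, so $\Lambda = O(n)$ almost surely.
The rate is then $\sqrt{n \log k / k}$, provided $n \log k = o(k)$.
Corollaries 1 and 2 of KKK, whose proofs also use almost sure properties of the true tree, assume $n = O(\sqrt{\log k})$ and give the rate $k^{-1/2} (\log k)^{3/4 + \beta/2}$ for any $\beta > 1$.
In that range Corollary \ref{cor:examples} gives $k^{-1/2} (\log k)^{3/4}$.

\section{Discussion}\label{sec:discussion}

The two-sided derivative bounds of \citet{dinh} and KKK deteriorate because the log-likelihood can rise arbitrarily steeply as a short branch is lengthened.
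It cannot fall faster than $\gamma$, and this one-sided bound is all that a bracket requires.
Accordingly, our proof never uses the set $L_{f_k}(T)$ in \eqref{eq:remaining}.
External branch lengths matter only near the true tree, and only because the ball in \eqref{eq:prior} contains trees with branches shorter than the true ones.
When the prior charges the trees with slightly longer branches, as in Corollary \ref{cor:examples}, parts (ii) and (iii) of Lemma \ref{lem:model} are not needed either.

KKK suggest that their super-exponential requirement on $k$ can be relaxed.
Corollary \ref{cor:examples} confirms this for the distribution of site patterns.
Like theirs, our rates are in Hellinger distance.
Turning them into rates for the topology or branch lengths needs a quantitative form of identifiability, which we do not address.

\section{Proofs of the main results}\label{sec:proofs}

From now on $k$ is large, and we omit it from subscripts.
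Put $b_n := \gamma (2n-2) m_n^* D_n$.
By the mean value theorem, each of the at most $2n-2$ branch lengths varies by at most $m_n^* D_n h$ as $\bfx$ ranges over a cube of side $h$.
Therefore
\begin{equation}\label{eq:lip}
\gamma \| \psi_T(\bfx) - \psi_T(\bfx') \|_1 \leq b_n \| \bfx - \bfx' \|_\infty .
\end{equation}
Likewise, taking $\ell'$ in Lemma \ref{lem:model}(i) to be the coordinatewise supremum of $\psi_T$ over the cube,
\begin{equation}\label{eq:cube}
\text{for fixed $T$, every cube of side $h$ is $b_n h$-dominated.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

Since $|H|^{n-1} \geq 2n-2 \geq m_n^*$, the definition of $B_n$ gives
\begin{equation}\label{eq:Bn}
2 b_n \leq B_n \eta^{nw}.
\end{equation}
We apply Lemma \ref{lem:bayes} with $S := \{ (T, \bfx) : \bfx \in U_g(T) \}$.
Condition (b) follows from \eqref{eq:remaining}.

\emph{Condition (a).}
By \eqref{eq:norm}, $U_g(T) \subseteq (0, g)^{m(T)}$.
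Letting $t \to \infty$ in \eqref{eq:norm} with $\bfx = (t, \ldots, t)$ also shows that $m_n^* D_n \geq 1$, so $b_n g / \eps^2 \geq 1$.
Cut $(0, g)^{m(T)}$ into cubes of side $\eps^2 / b_n$, which are $\eps^2$-dominated by \eqref{eq:cube}.
By \eqref{eq:Bn}, $\eta f \leq 1$, and \eqref{eq:entropy}, their number over all topologies is at most
\[
|\TTT_n| \Big( \frac{2 b_n g}{\eps^2} \Big)^{m_n^*} \leq |\TTT_n| \Big( \frac{B_n g}{\eps^2 f^{nw}} \Big)^{m_n^*} \leq e^{k \eps^2}.
\]

\emph{Condition (c).}
Let $K$ be the set in \eqref{eq:prior}, and put $y := (\eta \tilde f_n)^{nw} \leq 2^{-n}$.
For $\theta \in K$, Lemma \ref{lem:model}(ii) with \eqref{eq:lip} and \eqref{eq:Bn} gives $\| P_\theta - P_0 \|_1 \leq y \zeta^2$, and Lemma \ref{lem:model}(iii) gives $P_\theta, P_0 \geq c^n y$.
Thus $|\log (P_0 / P_\theta)| \leq \log(1 + c^{-n} \zeta^2)$, and adding the nonnegative quantity $\KL(P_\theta, P_0)$ yields
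\[
\KL(P_0, P_\theta) \leq \sum_{\bfa} (P_0 - P_\theta) \log \frac{P_0}{P_\theta}
\leq y \zeta^2 \log(1 + c^{-n} \zeta^2)
\leq \zeta^2 \sum_{j \geq 1} 2^{-j} \log(1 + c^{-j} \zeta^2).
\]
The last sum does not depend on $n$ or $\theta$, and tends to zero with $\zeta$ by dominated convergence.
Hence $\sup_{\theta \in K} \KL(P_0, P_\theta) = o(\zeta^2)$.

Let $Z := \Pi(K)^{-1} \int_K R_\theta \, \Pi(\rmd\theta)$.
Then $\bbE Z = 1$, and Jensen's inequality gives
\[
\bbE[ Z - \log Z ] \leq 1 + k \sup_{\theta \in K} \KL(P_0, P_\theta) = o(k \zeta^2).
\]
The variable $Z - \log Z$ is positive, and exceeds $k \zeta^2$ whenever $Z < e^{-k \zeta^2}$.
By Markov's inequality, that event has probability tending to zero.
Outside it, \eqref{eq:prior} gives $\int R_\theta \, \Pi(\rmd\theta) \geq \Pi(K) Z \geq e^{-(C+1) k \zeta^2}$. \qed

\subsection{Proof of Corollary \ref{cor:examples}}

For both priors $n \leq k$, $m(T) = m \leq 2n$, $|\TTT_n| \leq n^{2n} \leq k^{2n}$, and $D_n = 1$, so $b_n \leq k^3$.
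The rates $\lambda_i$ are bounded below by a constant $\lambda_* > 0$.
Put $h := k^{-4}$, so that $b_n h \leq 1/k \leq \eps^2$.
We apply Lemma \ref{lem:bayes} with $\zeta = \eps$, $C = 12$, and $S := \TTT_n \times (0, k]^m$.

The set $S$ is a union of at most $k^{2n} (k^5)^{2n} \leq e^{12 k \eps^2}$ cubes of side $h$, so \eqref{eq:cube} gives (a).
Since $\eps \to 0$, we have $\Pi(S^c) \leq 2k e^{-\lambda_* k} \leq e^{-14 k \eps^2}$, which is (b).
For (c), let $K := \{ T_0 \} \times (\bfx_0 + [0, h]^m)$.
No branch of a tree in $K$ is shorter than the true one, so Lemma \ref{lem:model}(i) and \eqref{eq:lip} give $R_\theta \geq e^{-k \eps^2}$ on $K$, whatever the data.
Finally, $1 - e^{-\lambda_* h} \geq k^{-5}$, so
\[
\Pi(K) = \frac{e^{-\Lambda}}{|\TTT_n|} \prod_{i=1}^m (1 - e^{-\lambda_i h}) \geq e^{-\Lambda} k^{-12 n} \geq e^{-12 k \eps^2}.
\]
Thus $\int R_\theta \, \Pi(\rmd\theta) \geq e^{-13 k \eps^2}$, which is (c). \qed

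\section{Proofs of the auxiliary results}\label{sec:technical}

\subsection{Proof of Lemma \ref{lem:bayes}}

Let $M \to \infty$ and $F := \{ \theta \in S : d_H(P_\theta, P_0) > M \eps \}$.
Consider one of the $N = \exp(O(k\eps^2))$ sets in (a) which contains a point $\theta' \in F$, and let $u = e^{\eps^2} q$ be its upper bound.
Then $\sum u \leq 1 + 2 \eps^2$ and $\| \sqrt{u} - \sqrt{P_{\theta'}} \|_2^2 \leq \sum (u - P_{\theta'}) \leq 2 \eps^2$.
The triangle inequality gives $\| \sqrt{u} - \sqrt{P_0} \|_2 \geq \sqrt{2} (M-1) \eps$, so
\[
\sum \sqrt{u P_0} = \tfrac12 \Big( 1 + \sum u - \| \sqrt{u} - \sqrt{P_0} \|_2^2 \Big) \leq 1 - M(M-2) \eps^2 .
\]
Throughout this set, $R_\theta^{1/2} \leq \prod_i \{ u(\bfa_i) / P_0(\bfa_i) \}^{1/2}$, and the right side has mean $(\sum \sqrt{u P_0})^k$.
Summing over the sets which meet $F$, and using $M \to \infty$ and $\zeta \leq \eps$,
\[
\bbE \sup_{\theta \in F} R_\theta^{1/2} \leq N e^{-M(M-2) k \eps^2} \leq e^{-(C+2) k \zeta^2 / 2}.
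\]
Also $\bbE \int_{S^c} R_\theta \, \Pi(\rmd\theta) = \Pi(S^c) \leq e^{-(C+2) k \zeta^2}$ by (b).
By Markov's inequality,
\[
\int_{F \cup S^c} R_\theta \, \Pi(\rmd\theta) \leq \sup_{\theta \in F} R_\theta + \int_{S^c} R_\theta \, \Pi(\rmd\theta) = O_P\big( e^{-(C+2) k \zeta^2} \big).
\]
Dividing by the bound in (c) shows that the posterior mass in \eqref{eq:contract} is $O_P(e^{-k \zeta^2})$. \qed

\subsection{Proof of Lemma \ref{lem:model}}

The matrix $\bfQ + \gamma \bfI$ has nonnegative entries, and
\begin{equation}\label{eq:series}
e^{\gamma t} \exp(t \bfQ) = \sum_{j \geq 0} \frac{t^j}{j!} (\bfQ + \gamma \bfI)^j .
\end{equation}

(i) Every entry of \eqref{eq:series} is nonnegative and nondecreasing in $t$.
By \eqref{eq:lik}, $e^{\gamma \| \ell \|_1} P_{T, \ell}(\bfa)$ is therefore nondecreasing in each $\ell_e$.

(ii) Let $\Delta := \gamma \| \ell - \ell' \|_1$, and let $\ell \wedge \ell'$ be the coordinatewise minimum.
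By (i), both distributions lie above $e^{-\Delta} P_{T, \ell \wedge \ell'}$, so their distance is at most $2 (1 - e^{-\Delta}) \leq 2 \Delta$.

(iii) Any allele leads to any other in some number $j \leq w$ of jumps, each of rate at least $\eta$.
Keeping only the $j$th term of \eqref{eq:series} shows that every entry of $\exp(f \bfQ)$ is at least $c (\eta f)^w$.
The same holds for $\exp(t \bfQ) = \exp((t-f) \bfQ) \exp(f \bfQ)$ with $t \geq f$, whose entries are averages of these.
Given the alleles at the internal nodes, the $n$ leaves are independent, and the claim follows.
(If there is no internal node, the root is a leaf and $r = r \exp(f \bfQ)$ obeys the same bound.) \qed

\subsection{Proof of the claims in Remark \ref{rmk:norm}}\label{sec:norm}

This subsection is not part of the proof of Theorem \ref{thm:main} as stated.

Suppose $n$ is bounded.
We used \eqref{eq:norm} only for condition (a).
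Instead, cut the range $(0, g)$ of each branch length into intervals of length $\eps^2 / (2 n \gamma)$.
This divides $S$ into $\exp(O(\log(g / \eps^2)))$ sets, which are $\eps^2$-dominated by Lemma \ref{lem:model}(i).
Since $B_n$ takes finitely many positive values and $f \to 0$, \eqref{eq:entropy} gives $\log(g / \eps^2) \leq k \eps^2$, so (a) holds.

For the counterexample, take $H = \{0, 1\}$, $Q_{01} = Q_{10} = 1$, $r$ uniform, and $n = 4^k$.
Let the star be the only topology, with $\psi(\bfx)_e = 1 + s_k (x_e - 1)$ for some $s_k \in (0, 1)$.
Pairwise correlations between leaves identify the branch lengths.
The true trees, with $\bfx_0 = (1, \ldots, 1)$, have unit branch lengths and are nested.
Let $\theta_j$ be the tree obtained by doubling branch $j$, and give prior mass $1/2$ to $\theta_0$ and $1/(2n)$ to each $\theta_j$.
With $\eps = \zeta = k^{-1/4}$, $f = 1/k$, $g = k$, and $C = 1$, conditions \eqref{eq:remaining} and \eqref{eq:prior} hold.
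So does \eqref{eq:entropy} if $s_k$ is small enough, because $B_n$ is proportional to $D_n = s_k$.

The joint law of leaf $j$ and one other leaf shows that $d_H(P_{\theta_j}, P_0)$ is bounded below by a positive constant.
Let $W_j$ be the likelihood ratio of $\theta_j$ to $\theta_0$ when the $k$ root alleles are observed as well.
Under $\theta_0$ the $W_j$ are independent with mean one, and $0 \leq W_j \leq 2^k$, so
\[
\bbE \Big| \frac{1}{n} \sum_{j=1}^n W_j - 1 \Big| \leq \Big( \frac{2^k}{n} \Big)^{1/2} \to 0 .
\]
Since $R_{\theta_j}$ is the conditional mean of $W_j$ given the leaves, $n^{-1} \sum_j R_{\theta_j} \to 1$ in probability.
The posterior mass of $\{ \theta_1, \ldots, \theta_n \}$ therefore tends to $1/2$, and \eqref{eq:contract} fails. \qed

\begin{thebibliography}{10}

\bibitem[Barron et~al.(1999)]{bsw}
A.~Barron, M.~J. Schervish, and L.~Wasserman.
The consistency of posterior distributions in nonparametric problems.
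\emph{Ann. Stat.}, 27:536--561, 1999.

\bibitem[Cryan et~al.(2001)]{cgg}
M.~Cryan, L.~A. Goldberg, and P.~W. Goldberg.
Evolutionary trees can be learned in polynomial time in the two-state general Markov model.
\emph{SIAM J. Comput.}, 31:375--397, 2001.

\bibitem[Dinh et~al.(2018)]{dinh}
V.~Dinh, L.~S.~T. Ho, M.~A. Suchard, and F.~A. Matsen IV.
Consistency and convergence rate of phylogenetic inference via regularization.
\emph{Ann. Stat.}, 46:1481--1512, 2018.

\bibitem[Ghosal et~al.(2000)]{ggv}
S.~Ghosal, J.~K. Ghosh, and A.~W. van der Vaart.
Convergence rates of posterior distributions.
\emph{Ann. Stat.}, 28:500--531, 2000.

\bibitem[Ghosal and van der Vaart(2017)]{gvdv}
S.~Ghosal and A.~W. van der Vaart.
\emph{Fundamentals of Nonparametric Bayesian Inference}.
Cambridge University Press, 2017.

\bibitem[Jensen(1953)]{jensen}
A.~Jensen.
Markoff chains as an aid in the study of Markoff processes.
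\emph{Skand. Aktuarietidskr.}, 36:87--91, 1953.

\bibitem[Jiang(2014)]{jiang}
W.~Jiang.
Some simple formulas for posterior convergence rates.
\emph{Int. Sch. Res. Notices}, 2014. arXiv:1411.2907.

\bibitem[Kirichenko et~al.(2025)]{kkk}
A.~Kirichenko, L.~J. Kelly, and J.~Koskela.
Asymptotic guarantees for Bayesian phylogenetic tree reconstruction.
\emph{J. Am. Stat. Assoc.}, 120:1569--1579, 2025.
Numbering follows arXiv:2508.00995.

\bibitem[Steel(2013)]{steel}
M.~A. Steel.
Consistency of Bayesian inference of resolved phylogenetic trees.
\emph{J. Theor. Biol.}, 336:246--249, 2013.

\bibitem[Wong and Shen(1995)]{wongshen}
W.~H. Wong and X.~Shen.
Probability inequalities for likelihood ratios and convergence rates of sieve MLEs.
\emph{Ann. Stat.}, 23:339--362, 1995.

\end{thebibliography}

\end{document}
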